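\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{All finitely valued solutions\\ of the Fitzhugh--Nagumo equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The heat equation with an arbitrary cubic source is considered. All its solutions that are meromorphic, or finitely valued, on $\C^2$ are determined. No ansatz, travelling wave reduction or growth condition is imposed. It is proved that a solution depending on both variables is either a Kawahara--Tanaka solution or, when one root of the cubic is the mean of the other two, a Clarkson--Mansfield solution. The proof rests on the fact that different pole curves cannot meet. All meromorphic travelling waves of a generalized Korteweg--de Vries equation with source are also found. They include a hypergeometric family that the modified simplest equation method cannot produce.
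\end{abstract}

\section{Introduction}

The Exp-function method of He and Wu \cite{HW} and its multi-phase version \cite{MHZ} seek solutions of a nonlinear equation as ratios of exponential sums. Kudryashov and Loguinova \cite{KL} examined several published solutions of this kind and reduced them to known ones. For the Fitzhugh--Nagumo equation they used the singular manifold method instead and obtained a two-phase family. For a generalized Korteweg--de Vries equation they obtained travelling waves by a modified simplest equation method, which was carried over to partial differential equations in \cite{Ef}. Such calculations leave open whether a larger ansatz would give more solutions.

For ordinary differential equations this question can often be answered. Eremenko \cite{Er} combined Laurent series with Nevanlinna theory to find all meromorphic travelling waves of the Kuramoto--Sivashinsky equation, and his approach was developed in \cite{CN,DK}. It uses the finiteness of the set of Laurent series. Halburd and Wang \cite{HaW} treated an equation with a free Laurent coefficient by constructing auxiliary functions of small growth.

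For the Fitzhugh--Nagumo partial differential equation the literature gives lists of solutions. Clarkson and Mansfield \cite{CM} catalogued those that come from classical and nonclassical symmetries, and Nikitin and Barannyk \cite{NB} gave infinite sequences of elliptic ones. Conte \cite{Co} and Musette \cite{Mu} recovered the known families by singularity analysis. Here the Laurent series contains an arbitrary function of time, and we know of no earlier proof that these lists contain all meromorphic solutions.

Our aim is to give such a proof, for every cubic and in the larger class of finitely valued solutions. The solutions in Theorem 1 and the compatibility condition \eqref{nolog} are known, and the use of auxiliary functions follows the idea of \cite{HaW}. The contribution is the completeness of the list, which we obtain from the global geometry of the pole curves.

Section 2 recalls the known solutions and states the classification. Sections 3 and 4 describe the singularities and their mutual position. Sections 5 and 6 finish the proof for nonsymmetric and symmetric cubics. Section 7 treats the generalized Korteweg--de Vries equation of \cite{KL}.

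\section{Exact solutions of the Fitzhugh--Nagumo equation by Kawahara and Tanaka and by Clarkson and Mansfield}

A complex affine change of the unknown brings any heat equation with a cubic source to the form
\begin{equation}\label{main}
u_t=u_{xx}-2f(u),\qquad f(u)=u^3+pu+q,\qquad p,q\in\C .
\end{equation}
For the Fitzhugh--Nagumo equation
\begin{equation}\label{FN}
V_t-V_{xx}+V(1-V)(\alpha-V)=0
\end{equation}
the change is $V=\sqrt2\,u+(1+\alpha)/3$. In this case $q=0$ exactly when $\alpha\in\{-1,\frac12,2\}$.

Let $\FF$ be the three-dimensional space of solutions of the system
\begin{equation}\label{lin}
F_{xxx}+pF_x+qF=0,\qquad F_t=3F_{xx}.
\end{equation}
It is spanned by the functions $\exp(kx+3k^2t)$ with $f(k)=0$, together with their derivatives in $k$ for multiple roots. Put
\begin{equation}\label{A}
A=u_{xx}+3uu_x+f(u).
\end{equation}
Then Eq.~\eqref{main} reads $u_t=3(u_x+u^2)_x-2A$, and for $u=F_x/F$ we have $A=(F_{xxx}+pF_x+qF)/F$. So $F_x/F$ solves Eq.~\eqref{main} for every nonzero $F\in\FF$. These are the solutions of Kawahara and Tanaka \cite{KT} and their confluent forms.

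Conversely, every solution with $A\equiv0$ is of this type. Indeed, the form $u\,dx+3(u_x+u^2)\,dt$ is then closed, and the exponential of a local primitive satisfies \eqref{lin}.

If $q=0$ and $Z\in\FF$ is not constant, the substitution $u=Z_xP(Z)$ gives
\begin{equation}\label{CMid}
u_t-u_{xx}+2f(u)=Z_x^3\,(2P^3-P'').
\end{equation}
All solutions of $P''=2P^3$ are elliptic or rational. This is the family of Clarkson and Mansfield \cite{CM}; see also \cite{CT,NB}.

We call a local holomorphic solution \emph{finitely valued} if it satisfies a relation $u^n+b_1u^{n-1}+\dots+b_n=0$ with coefficients meromorphic on $\C^2$. Ratios of exponential sums with any number of phases belong to this class. So do all algebraic expressions in $x$, $t$, exponentials and elliptic functions of entire arguments.

\begin{theorem}
Let $u$ be a finitely valued solution of Eq.~\eqref{main} with $u_x\not\equiv0$. Then $u$ is meromorphic on $\C^2$, and one of the following holds.
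\begin{enumerate}
\item[(a)] $u(x,t)$ or $u(-x,t)$ equals $F_x/F$ with $F\in\FF$.
\item[(b)] $u_t=0$ and $u_x^2=u^4+2pu^2+4qu+C$ with a constant $C$.
\item[(c)] $q=0$ and $u=Z_xP(Z)$, where $Z\in\FF$ and $P''=2P^3$.
\end{enumerate}
\end{theorem}

The omitted solutions satisfy $u_t=-2f(u)$ and are found by a quadrature. In sections 3--6 the letter $u$ denotes a solution as in Theorem 1.

\section{Singular manifolds of finitely valued solutions}

Let us first exclude branching. There is an analytic curve $\Sigma\subset\C^2$ outside which all continuations of $u$ are holomorphic. Near a generic point of $\Sigma$ each continuation is a convergent Puiseux series in a local defining function of $\Sigma$. Denote its coefficients by $c_\lambda$, its least exponent by $\lambda_0$, and its least noninteger exponent, if there is one, by $\nu$.

Suppose the component of $\Sigma$ is locally $\chi=x-\varphi(t)=0$. In the variables $(\chi,t)$ the equation is
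\begin{equation}\label{mov}
u_t-\varphi'u_\chi=u_{\chi\chi}-2f(u).
\end{equation}
If $\lambda_0\ge0$, the term $\nu(\nu-1)c_\nu\chi^{\nu-2}$ cannot cancel. If $\lambda_0<0$, the leading terms give $\lambda_0=-1$ and $c_{-1}^2=1$. The coefficient of $\chi^{\nu-2}$ then gives $\nu(\nu-1)=6$, which has only integer roots. Thus $\nu$ does not exist in either case.

Suppose the component is a line $\tau=t-t_0=0$. If $\lambda_0\ge0$, the term $\nu c_\nu\tau^{\nu-1}$ cannot cancel, so $u$ is holomorphic. If $\lambda_0<0$, the leading terms give $u\sim\pm\frac12\tau^{-1/2}$. The function $v=u_x\not\equiv0$ satisfies $v_t=v_{xx}-(6u^2+2p)v$, which forces its least exponent to be $-3/2$. This is impossible, since all its exponents are at least $-1/2$.

The fundamental group of $\C^2\setminus\Sigma$ is generated by loops around generic points of $\Sigma$. Hence $u$ is single valued. Its product with a suitable nonzero entire function is locally bounded, so $u$ is meromorphic.

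Now take a pole with residue $1$ and substitute $u=\chi^{-1}+\sum_{j\ge0}a_j(t)\chi^j$ into Eq.~\eqref{mov}. The powers $\chi^{-2},\dots,\chi^1$ give
\begin{gather*}
\varphi'=-6a_0,\qquad 3a_1+3a_0^2+p=0,\\
a_0'-\varphi'a_1=-4a_2-12a_0a_1-2f(a_0),\qquad
a_1'-2\varphi'a_2=-12a_0a_2 .
\end{gather*}
The change $(u,q)\to(-u,-q)$ covers the residue $-1$. For the residue $\eps=\pm1$ put $w=\varphi'/3$ and $f_\eps(w)=w^3+pw+\eps q$. The first three relations give
\begin{equation}\label{laur}
\eps u=\frac1\chi-\frac w2-\Bigl(\frac{w^2}4+\frac p3\Bigr)\chi
+\Bigl(\frac{w'}8-\frac{f_\eps(w)}2\Bigr)\chi^2+O(\chi^3).
\end{equation}
The fourth is the known compatibility condition \cite{Co,Mu}
\begin{equation}\label{nolog}
w\,\bigl(w'-3f_\eps(w)\bigr)=0 .
\end{equation}

Let $\Pi$ be the set of poles of $u$. We call its irreducible components \emph{pole curves}. We have proved the following.

\begin{lemma}
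The solution $u$ is meromorphic on $\C^2$, and no pole curve is a line $t=\mathrm{const}$. Along each pole curve the pole is simple, the residue is a constant $\eps=\pm1$, and relations \eqref{laur}, \eqref{nolog} hold.
\end{lemma}

\section{Intersections of pole curves}

We shall use twice the following remark. Let
\begin{equation}\label{U}
U(\xi)=\sum_{i=1}^n\frac{\eps_i}{\xi-\xi_i},\qquad U''=2U^3,
\end{equation}
with distinct $\xi_i$ and $\eps_i=\pm1$. Then $n\le1$. Indeed, the constant $U'^2-U^4$ vanishes at infinity, so $U'=\pm U^2$.

Let us examine $\Pi$ near one of its points, which we move to the origin. There $\Pi$ consists of Puiseux branches $x=\varphi_i(t)$, $i=1,\dots,n$, with $\varphi_i(0)=0$. Conjugate branches are counted separately. We can write
\begin{equation}\label{loc}
u=\sum_{i=1}^n\frac{\eps_i}{x-\varphi_i(t)}+g(x,t).
\end{equation}
The function $g$ is holomorphic in a punctured neighbourhood of the origin, and so at the origin by Hartogs' theorem. By \eqref{nolog}, each $w_i$ is either bounded or satisfies $w_i^2\sim-1/(6t)$. So each branch is of one of the three kinds
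\begin{equation}\label{kinds}
\varphi_i=O(t),\qquad \varphi_i\sim\sqrt{-6t},\qquad \varphi_i\sim-\sqrt{-6t},
\end{equation}
and always $\varphi_i'=O(t^{-1/2})$. We let $t\to0$ along the positive axis.

Assume that two branches are of the same kind. Number the branches so that $\delta=\varphi_2-\varphi_1$ has the highest order of vanishing among all differences. Then $\delta=o(t^{1/2})$. The finite limits of $\xi_i(t)=(\varphi_i-\varphi_1)/\delta$ are distinct and include $0$ and $1$. Therefore $\delta\,u(\varphi_1+\delta\xi,t)$ tends to a sum $U(\xi)$ of the form in \eqref{U} with at least two terms. At the same points
\[
\delta^3u_t=\sum_i\frac{\eps_i\,\delta\,\varphi_i'}{(\xi-\xi_i(t))^2}+\delta^3g_t\longrightarrow0 .
\]
Multiplying Eq.~\eqref{main} by $\delta^3$ and passing to the limit, we get $U''=2U^3$. This contradicts the remark.

So each kind in \eqref{kinds} occurs at most once. A circuit around $t=0$ exchanges the last two kinds. They therefore occur together, on the same pole curve and with the same residue. If two pole curves pass through the origin, we must have $n=3$, $\varphi_1=O(t)$, $\varphi_3\sim-\varphi_2$ and $\eps_2=\eps_3$. Comparing the constant terms of \eqref{laur} and \eqref{loc} at $x=\varphi_2$, we find
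\[
\frac1{\varphi_2-\varphi_3}+\frac{\eps_1\eps_2}{\varphi_2-\varphi_1}+O(1)=-\frac{\varphi_2'}6 .
\]
Multiply by $\varphi_2$ and let $t\to0$. The result is $\frac12+\eps_1\eps_2=\frac12$, which is false. This proves the next statement.

\begin{lemma}
Different pole curves are disjoint.
\end{lemma}

For the rest of this section let $q\ne0$. By \eqref{nolog}, a pole curve has one of three types: $w\equiv0$ (type $0$), or $w'=3f_\eps(w)$ with $\eps$ its residue (types $+$ and $-$). No arc satisfies two of these three equations. We show that curves of different types would have to meet.

The curves of type $\eps$ lift to the leaves of a nonsingular foliation of $\C^2\times\PP^1$. In the charts $w$ and $\zeta=1/w$ it is given by the vector fields
\[
3w\,\partial_x+\partial_t+3f_\eps(w)\,\partial_w,\qquad
3\,\partial_x+\zeta\,\partial_t-3(1+p\zeta^2+\eps q\zeta^3)\,\partial_\zeta .
\]
The foliation is invariant under translations of $\C^2$. Let $\gamma(s;w)$ be the projection to $\C^2$ of the trajectory starting at $(0,0,w)$. In each chart it is holomorphic in $(s,w)$ for small $s$. It parametrizes a smooth arc which is not contained in the line $t=0$. By the identity theorem, a pole curve of type $\eps$ contains the projection of a whole leaf. For type $0$ we use the line itself and put $\gamma(s;w)=(0,s)$.

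Take two pole curves of different types, with such projections $C_1$, $C_2$ and maps $\gamma_1$, $\gamma_2$. Put $D=\{a-b:\ a\in C_1,\ b\in C_2\}$. We claim that
\begin{equation}\label{claim}
a_n\in C_1,\ \ b_n\in C_2,\ \ d_n\to0
\quad\Longrightarrow\quad a_n-b_n+d_n\in D\ \text{ for some } n .
\end{equation}
Let $w_n,\tilde w_n\in\PP^1$ be the third coordinates of points of the leaves over $a_n$, $b_n$. By compactness we may assume that $w_n\to w$ and $\tilde w_n\to\tilde w$. The maps
\[
\Theta_n(s,\tilde s)=\gamma_1(s;w_n)-\gamma_2(\tilde s;\tilde w_n)
\]
converge uniformly near $(0,0)$ to $\Theta=\gamma_1(s;w)-\gamma_2(\tilde s;\tilde w)$. The two limit arcs are of different types, so they are different germs. Hence $(0,0)$ is an isolated zero of $\Theta$.

An isolated zero of a holomorphic map from $\C^2$ to $\C^2$ has positive local degree. So for large $n$ the equation $\Theta_n(s,\tilde s)=d_n$ has a small solution. Since $a_n+\gamma_1(s;w_n)\in C_1$ and $b_n+\gamma_2(\tilde s;\tilde w_n)\in C_2$, claim \eqref{claim} follows.

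Constant sequences $a_n$, $b_n$ in \eqref{claim} show that $D$ is open. If $a_n-b_n\to d$, the choice $d_n=d-a_n+b_n$ gives $d\in D$, so $D$ is closed. Thus $D=\C^2$. In particular $0\in D$, which contradicts Lemma 2. We arrive at the following conclusion.

\begin{lemma}
If $q\neq0$, all pole curves have the same type.
\end{lemma}

\section{Application of Nevanlinna theory to the Fitzhugh--Nagumo equation}

For a meromorphic function $g$ on $\C^2$, let $m(r,g)$ be the mean of $\log^+|g|$ over the sphere of radius $r$. Let $N(r,g)$ be the counting function of its polar divisor, and $T=m+N$. All estimates are for $r\to\infty$ outside a set of finite measure. We use four standard facts for $g\not\equiv0$ \cite{NW,Vi}; see \cite{Li} for other applications to partial differential equations.
\begin{enumerate}
\item[(N1)] $T(r,1/g)=T(r,g)+O(1)$.
\item[(N2)] $m(r,\partial g/g)=O(\log^+T(r,g)+\log r)$ for a partial derivative $\partial$ of any order.
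\item[(N3)] If $g$ is not rational, then $T(r,g)/\log r\to\infty$.
\item[(N4)] If $g$ is entire, nonconstant and of finite order, and $c_1,\dots,c_n$ are distinct, then $(n-1)T(r,g)\le\sum_iN(r,1/(g-c_i))+O(\log r)$.
\end{enumerate}

Write $S(r)$ for $O(\log^+T(r,u)+\log r)$. At points where $|u|\ge1$, Eq.~\eqref{main} gives $2|u|^2\le|u_{xx}/u|+|u_t/u|+2|p|+2|q|$. By (N2),
\begin{equation}\label{small}
m(r,u)=S(r),\qquad T(r,u)=N(r,u)+S(r),\qquad m(r,Q)=S(r)
\end{equation}
for every polynomial $Q$ in $u$ and its derivatives with constant coefficients.

Suppose that such a $Q$ vanishes on all constant solutions, and that $Q=O(\chi)$ at generic points of each pole curve. Then $Q$ is entire. If $Q\not\equiv0$, we have
\[
N(r,u)\le N(r,1/Q)\le m(r,Q)+O(1)=S(r).
\]
So $u$ is rational by \eqref{small} and (N3), and $Q$ is a polynomial in $x$ and $t$.

Expand a rational solution at $x=\infty$. It has no positive powers of $x$, because $u^3$ would dominate the equation. Thus $u=c(t)+O(1/x)$ with $c'=-2f(c)$. By comparison of orders, the rational function $c$ has neither poles nor positive degree. Therefore every rational solution satisfies
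\begin{equation}\label{rat}
u=c+O(1/x),\qquad c=\mathrm{const},\qquad f(c)=0 .
\end{equation}
It follows that $Q\to0$ as $x\to\infty$, and so $Q\equiv0$ after all. We record this as a lemma.

\begin{lemma}
Let $Q$ be a differential polynomial with constant coefficients that vanishes on the constant solutions of Eq.~\eqref{main}. If $Q=O(\chi)$ along every pole curve of $u$, then $Q\equiv0$.
\end{lemma}

In particular $\Pi$ is not empty, since otherwise we could take $Q=u_x$.

Let us apply Lemma 4 to expression \eqref{A}. At a pole with residue $1$ put $a=u-1/\chi$. Using \eqref{laur} we obtain
\begin{align*}
A&=\frac{3a_\chi+3a^2+p}{\chi}+a_{\chi\chi}+3aa_\chi+f(a)\\
&=8a_2+9a_0a_1+f(a_0)+O(\chi)=w'-3f(w)+O(\chi).
\end{align*}
If all pole curves have residue $1$ and satisfy $w'=3f(w)$, then $A\equiv0$, and $u=F_x/F$ by section 2. The reflection $x\to-x$ changes the signs of $\eps$ and $w$ and turns $w'=3f_{-1}(w)$ into $w'=3f(w)$. This gives the following.

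\begin{lemma}
If all pole curves have the same residue $\eps$ and satisfy $w'=3f_\eps(w)$, then case (a) holds.
\end{lemma}

Now let $q\ne0$. By Lemma 3, either Lemma 5 applies or all pole curves are lines $x=\mathrm{const}$. In the second case \eqref{laur} shows that $u_t=O(\chi^3)$. Lemma 4 gives $u_t\equiv0$, and one integration gives (b). So Theorem 1 is proved for $q\neq0$.

\section{Application to the Newell--Whitehead equation}

Let $q=0$. Now poles of both residues can move together, and a finer argument is needed. The space $\FF$ has the basis $1,X,Y$, where
\begin{align*}
&X=e^{\mu x+3\mu^2t},\quad Y=e^{-\mu x+3\mu^2t} &&\text{if } p=-\mu^2\ne0,\\
&X=x,\quad Y=x^2+6t &&\text{if } p=0 .
\end{align*}
Condition \eqref{nolog} becomes $w'=3f(w)$ for both residues.

At a generic point of a pole curve $\Gamma$, choose $F\in\FF$ with $(F,F_x,F_{xx})=(0,1,-w)$. The solution $F_x/F$ has a pole curve through this point with the same value of $w$. By uniqueness for the equation $w'=3f(w)$, the function $F$ vanishes on $\Gamma$. Expansion \eqref{laur} then gives
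\begin{equation}\label{osc}
u=\eps\,\frac{F_x}{F}+O(\chi^3)\quad\text{along }\Gamma .
\end{equation}

Suppose first that all pole curves are straight lines. They are parallel by Lemma 2, so they have the form $x=3wt+\mathrm{const}$ with one root $w$ of $f$. By \eqref{laur} and Lemma 4 we get $u_t+3wu_x\equiv0$. For $w=0$ this gives (b). For $w=\mp\mu\neq0$ the solution is locally a function of $X$ or of $Y$, and \eqref{CMid} gives (c).

From now on we fix a pole curve $\Gamma_0$ which is not a straight line. Consider the map $\pi=(1:X:Y)$ from $\C^2$ to $\PP^2$, and let $B$ be the complement of its image.

For $p=0$ the set $B$ is the line at infinity, and $\pi$ is an isomorphism onto $\PP^2\setminus B$. For $p\ne0$ the set $B$ is the coordinate triangle, and $\pi$ is the universal covering of $\PP^2\setminus B$. Its group $\Lambda$ consists of translations and is generated by a basis of $\C^2$.

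Each pole curve is a component of $\pi^{-1}(\ell)$ for a line $\ell=\{F=0\}$ of $\PP^2$. Let $\LL$ be the set of these lines, and let $\ell_0$ correspond to $\Gamma_0$. Call $\ell$ \emph{ordinary} if $\pi^{-1}(\ell)$ is connected. For an ordinary $\ell\in\LL$, the whole of $\pi^{-1}(\ell)$ is one pole curve.

For $p=0$ every line of $\LL$ is ordinary. For $p\ne0$ a line that avoids the vertices of $B$ is ordinary, since its loops around $X=0$ and $Y=0$ generate $\Lambda$. A line of $\LL$ through a vertex lifts to a family of parallel straight lines, and the three vertices give three different directions. In particular $\ell_0$ is ordinary and contains no vertex.

By Lemma 2, an ordinary line of $\LL$ meets the other lines of $\LL$ only on $B$. Two nonordinary lines of $\LL$ would pass through the same vertex, again by Lemma 2. Both would meet $\ell_0$ on the opposite side of $B$, and so they would coincide. Thus at most one line of $\LL$ is not ordinary, and any two lines of $\LL$ meet on $B$.

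\subsection*{The case of infinitely many lines}

The set $\ell_0\cap B$ is finite, so infinitely many lines of $\LL$ pass through one of its points $b$. A line of $\LL$ avoiding $b$ would meet them in infinitely many points of $B$, which is impossible. Hence all lines of $\LL$ pass through $b$.

Let $E\in\{1,X,Y\}$ be the homogeneous coordinate defining the side of $B$ that contains $b$. Then $E_x=kE$ with a constant $k$, and $k=0$ exactly when $E=1$. Let $G$ be a nonzero combination of the other two coordinates that vanishes at $b$. The function $Z=G/E$ is entire and of finite order. Every pole curve lies in a level set $Z=c$, and \eqref{osc} takes the form
\begin{equation}\label{osc2}
\frac{u}{Z_x}=\eps\Bigl(\frac1{Z-c}+\frac{k}{Z_x}\Bigr)+O\bigl((Z-c)^3\bigr).
\end{equation}

Infinitely many level sets lie entirely in $\Pi$, and the zeros of $Z-c$ are simple. So $u$ is not rational, and (N4) gives $(n-1)T(r,Z)\le N(r,u)+O(\log r)$ for every $n$. Consequently
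\begin{equation}\label{Zsmall}
T(r,Z)+\log r=o\bigl(T(r,u)\bigr).
\end{equation}

Introduce the derivation $\mathcal D=Z_x\partial_t-Z_t\partial_x$, which annihilates $Z$, and put
\[
\Phi=Z_x^2\,\mathcal D\Bigl(\frac u{Z_x}\Bigr)=Z_x\,\mathcal Du-u\,\mathcal DZ_x,\qquad
\Psi=-k\,\mathcal DZ_x .
\]
By \eqref{osc2} we have $\Phi=\eps\Psi+O(\chi^3)$ along each pole curve. Thus $\Phi^2-\Psi^2$ is entire and vanishes on $\Pi$. Its characteristic is $o(T(r,u))$ by \eqref{small} and \eqref{Zsmall}. If it were not identically zero, (N1) would give $N(r,u)=o(T(r,u))$, contrary to \eqref{small}. Hence $\Phi\equiv\Psi$ or $\Phi\equiv-\Psi$.

If $k=0$, then $Z\in\FF$ and $\mathcal D(u/Z_x)=0$. So $u=Z_xP(Z)$ locally, and \eqref{CMid} gives (c).

If $k\ne0$, then $Z=\beta_1e^{\theta_1}+\beta_2e^{\theta_2}$, where $\beta_1\beta_2\ne0$ because $b$ is not a vertex. The linear forms $\theta_1$, $\theta_2$ are independent and have different coefficients of $x$. The pair $(Z,Z_x)$ is therefore an invertible linear transform of $(e^{\theta_1},e^{\theta_2})$, and its Jacobian $\mathcal DZ_x$ has no zeros. So $\Psi$ has no zeros and all pole curves have the same residue. Lemma 5 then applies.

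\subsection*{The case of finitely many lines}

Let the lines of $\LL$ be $F_j=0$.

If $p=0$, then $N(r,u)=O(\log r)$, and $u$ is rational by \eqref{small}. The lines meet at infinity, so we may take $F_j=Z-c_j$ with one $Z\in\FF$. The difference $u-\sum_j\eps_jZ_x/(Z-c_j)$ is a polynomial, and it is zero by \eqref{rat}. Hence $u=Z_xP(Z)$, and (c) holds.

Let $p\ne0$. Then $N(r,u)=O(r)$. So $T(r,u)=O(r)$, and $S(r)=O(\log r)$ in \eqref{small}. The same holds for every translate of $u$.

We show that $u$ is $\Lambda$-periodic. For $\lambda\in\Lambda$ put $g=u(\cdot+\lambda)-u$. By \eqref{osc}, $g=O(\chi^3)$ along the pole curves over ordinary lines. The poles of $g$ can lie only on parallel straight lines, where they are simple with constant residues. Let $\partial$ be the derivative along these lines, or along any fixed direction if there are none.

The function $\partial g$ is entire and $m(r,\partial g)=O(\log r)$, so it is a polynomial. It vanishes on $\Gamma_0$, which contains a coset of $\Lambda$, and therefore $\partial g\equiv0$. Thus $g$ is constant in one direction and vanishes on the curve $\Gamma_0$, which is not straight. This gives $g\equiv0$.

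By periodicity, all components of $F_j=0$ are pole curves with one residue $\eps_j$. The difference $u-\sum_j\eps_jF_{j,x}/F_j$ is entire, with characteristic $O(\log r)$. It is a $\Lambda$-periodic polynomial, so
\begin{equation}\label{sum}
u=\mathrm{const}+\sum_j\eps_j\frac{F_{j,x}}{F_j}.
\end{equation}

Suppose that another line of $\LL$ meets $\ell_0$ at a point $b\in B$. Rename the coordinates $1,X,Y$ as $E_1,E_2,E_3$, so that $b$ lies on the side $E_1=0$. We have $E_{i,x}=k_iE_i$ with distinct $k_i$. Take the affine coordinates $\eta=E_1/E_2$ and $\xi=E_3/E_2-\xi_b$ centred at $b$, where $\xi_b\ne0$. In these coordinates
\[
\partial_x=\kappa\,\partial_\xi+(k_3-k_2)\,\xi\partial_\xi+(k_1-k_2)\,\eta\partial_\eta,
\qquad \kappa=(k_3-k_2)\xi_b\ne0,
\]
and $\partial_t$ is also an affine vector field.

The lines of $\LL$ through $b$ are $\xi=c_j\eta$. Expand \eqref{sum} into homogeneous rational functions of $(\xi,\eta)$. The lowest term has degree $-1$ and equals $\kappa U$, where $U=\sum\eps_j/(\xi-c_j\eta)$ is summed over these lines. The terms of degree $-3$ in Eq.~\eqref{main} give $U_{\xi\xi}=2U^3$. At $\eta=1$ this is \eqref{U} with at least two terms, which is impossible.

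So $\Pi=\Gamma_0$, and Lemma 5 gives (a). The proof of Theorem 1 is complete.

\medskip

Let us return to Eq.~\eqref{FN} with $\alpha\notin\{-1,\frac12,2\}$. Up to the reflection $x\to-x$, every finitely valued solution depending on both variables is $V=\sqrt2\,H_x/H$, where
\begin{align*}
H&=c_0+c_1e^{x/\sqrt2+(1/2-\alpha)t}+c_2e^{\alpha x/\sqrt2+(\alpha^2/2-\alpha)t}, &&\alpha\ne0,1,\\
H&=c_0+\bigl(c_1+c_2(x+\sqrt2\,t)\bigr)e^{x/\sqrt2-t/2}, &&\alpha=1,\\
H&=c_0+c_1e^{x/\sqrt2+t/2}+c_2(x-\sqrt2\,t), &&\alpha=0 .
\end{align*}
The first two formulas are those given in \cite{KL}. At the three excluded values of $\alpha$, only family (c) has to be added.

\section{Travelling waves of the generalized Korteweg--de Vries equation by Kudryashov and Loguinova}

The modified simplest equation method was applied in \cite{KL} to the equation
\begin{equation}\label{kdv}
y'''+3yy''-y''-yy'+3y'^2-C_0y'+3y^2y'+y^3-2y^2+hy=0
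\end{equation}
for a travelling wave $y(z)$ of speed $C_0$. It gave a two-parameter family at $C_0=2-h$. Let us find all meromorphic solutions for all speeds.

Expanding the left side below, one checks that Eq.~\eqref{kdv} is
\begin{equation}\label{M}
\begin{gathered}
M'+M=\sigma y',\qquad \sigma=C_0+h-2,\\
M=y''+3yy'+y^3-2(y'+y^2)+hy .
\end{gathered}
\end{equation}

Let $\sigma=0$. Then $M=Ke^{-z}$ with a constant $K$, and the substitution $y=\psi'/\psi$ gives the linear equation
\begin{equation}\label{hyp}
\psi'''-2\psi''+h\psi'=Ke^{-z}\psi ,
\end{equation}
whose solutions are entire. Put $\lambda_1=0$ and $\lambda_{2,3}=1\pm\sqrt{1-h}$, and let $\{i,j,l\}=\{1,2,3\}$. A series $\sum_{n\geq0} b_ne^{(\lambda_i-n)z}$ solves Eq.~\eqref{hyp} when
\[
n(n+\lambda_j-\lambda_i)(n+\lambda_l-\lambda_i)\,b_n=-Kb_{n-1}.
\]
If no two of the $\lambda_i$ differ by an integer, we obtain the basis
\[
\psi_i=e^{\lambda_iz}\,{}_0F_2\bigl(;\,1+\lambda_j-\lambda_i,\ 1+\lambda_l-\lambda_i;\ -Ke^{-z}\bigr),\qquad i=1,2,3 .
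\]

Let $\sigma\ne0$, and let $y$ be meromorphic and not constant. Any pole of $y$ is simple, since otherwise the term $3y^2y'$ would dominate Eq.~\eqref{kdv}. At a simple pole the function $e^zy'$ has a nonzero residue. This contradicts the relation $(e^zM)'=\sigma e^zy'$, so $y$ is entire. It is not a polynomial, since $y^3$ would then have the highest degree.

Put $v=y-1$ and $g=3v'+v$. Then
\[
M=v^3+vg+v''+v'+(h-1)(v+1),
\]
and Eq.~\eqref{M} becomes
\begin{equation}\label{vg}
v^2g=\sigma v'-\Bigl(\frac d{dz}+1\Bigr)\bigl(vg+v''+v'+(h-1)(v+1)\bigr).
\end{equation}

We use Clunie's lemma \cite[Lemma 2.4.2]{La}. Let $v$ be transcendental and meromorphic, and let $v^nQ_1=Q_2$. Here $Q_1$, $Q_2$ are differential polynomials in $v$ whose coefficients $a$ satisfy $m(r,a)=o(T(r,v))$, and $Q_2$ has degree at most $n$. Then $m(r,Q_1)=o(T(r,v))$.

Applied to Eq.~\eqref{vg} with $n=2$, the lemma gives $T(r,g)=o(T(r,v))$. We may now treat $g$ and $g'$ as coefficients. The lemma with $n=1$ then gives $T(r,vg)=o(T(r,v))$. If $g\not\equiv0$, these estimates imply $T(r,v)=o(T(r,v))$, which is absurd.

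Hence $g\equiv0$ and $v=Ce^{-z/3}$ with $C\ne0$. The constant term in Eq.~\eqref{vg} gives $h=1$. The remaining terms give $-\sigma/3+4/27=0$, that is, $C_0=13/9$. We have obtained the following result.

\begin{theorem}
For $C_0=2-h$ every solution of Eq.~\eqref{kdv} is meromorphic and equals $\psi'/\psi$, where $\psi$ solves Eq.~\eqref{hyp} for some $K$. For $C_0\ne2-h$ a nonconstant meromorphic solution exists only when $h=1$ and $C_0=13/9$. In that case these solutions are $y=1+Ce^{-z/3}$.
\end{theorem}

The solutions of \cite{KL} are those with $K=0$. The solutions with $K\ne0$ cannot be reached by raising the order of the simplest equation. Indeed, let $y$ be a polynomial in the logarithmic derivative of a solution of any homogeneous linear equation with constant coefficients. Then $y$ has finite order and $m(r,y)=O(\log r)$, so $m(r,M)=O(\log r)$. But $m(r,Ke^{-z})=r/\pi+O(1)$ for $K\ne0$.

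\section{Conclusion}

We have found all finitely valued solutions of the heat equation with a cubic source. The known families exhaust them. Consequently no version of the Exp-function method, whatever its degrees or number of phases, can give a solution of the Fitzhugh--Nagumo equation outside these families. The same holds for any other ansatz that is algebraic in meromorphic functions on $\C^2$.

For the generalized Korteweg--de Vries equation, the list of travelling waves in \cite{KL} is not complete, and Theorem 2 supplies all the missing meromorphic ones.

Our proof of Theorem 1 follows the pole curves for all complex times. It does not cover solutions that are meromorphic in $x$ only for $t$ in a small disc.

\end{document}
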